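# Globally Governed Session Semantics: A Correction and a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouzapas and Yoshida state that globally governed bisimilarity for synchronous multiparty sessions coincides with governed reduction-closed congruence. We show by a finite counterexample that this is false under the published definitions. We correct the definitions, which includes adding two operators that inspect endpoints, and give a short proof of the corrected theorem. The proof covers the whole calculus, with recursion, delegation and multiparty initiation. Soundness follows by regarding a parallel component as part of the observer. Completeness uses one tester scheme and one coinduction, and needs no extrusion lemma.

## 1. Introduction

**Backgrounds.** A multiparty session type [8] prescribes the behaviour of every participant in a protocol. It therefore constrains the observer of a process as well as the process itself. Kouzapas and Yoshida [11] use this to define a *globally governed* bisimilarity $\approx_g^s$, indexed by a witness $E$ that assigns global types to sessions. Their main theorem [11, Theorem 5.15] identifies it with a reduction-closed congruence $\cong_g^s$ in the style of [7].

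**Globally governed bisimulation.** We write $p\to q$ for the exchange of a boolean and omit trailing occurrences of $\mathtt{end}$ and $\mathbf 0$. Let

$$
\begin{array}{ll}
Q_1=s[1][3]!\langle\mathtt{tt}\rangle\mid s[2][3]!\langle\mathtt{tt}\rangle\qquad & G_{12}=1\to3.\,2\to3\\
Q_2=s[1][3]!\langle\mathtt{tt}\rangle;\,s[2][3]!\langle\mathtt{tt}\rangle & G_{21}=2\to3.\,1\to3.
\end{array}
$$

An observer playing role 3 of $G_{12}$ listens to role 1 first, so it cannot separate $Q_1$ from $Q_2$. Under $G_{21}$, role 3 may be played by

$$R_3=s[3][2]?(x);\big(s[3][1]?(y)\mid\overline a[2](z).z[1]?(y)\big).$$

Then $Q_1\mid R_3$ reaches a request on $a$, and $Q_2\mid R_3$ does not.

**The published statement.** The theorem cannot be proved as printed (Example 4.1). We prove it after three corrections, motivated in §4.1.

1. Both relations track the witness in the same way, through the local types of the endpoints held by the observer.
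2. Contexts may use fresh names, and must respect the witness on the sessions they bind.
3. Expressions may read the session name and the role of an endpoint.

The corrected relations differ from the printed ones. We impose no finiteness, progress or single-session condition on processes.

**Contributions and outline.** The argument in [11] uses a five-part lemma on configuration transitions, a case analysis for parallel composition, seven testers, and an extrusion lemma with its own coinduction. Two observations replace these.

* Every synchronisation is a set of actions shared among several parties. To a process $P$, it makes no difference whether the other actions come from a parallel component or from the observer. Compositionality thus has one substantial case.
* The observer's names and endpoints can be kept in a store. A tester reads the store, performs one move and writes the store back. The result has the shape we started with, so the coinduction closes at once.

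Sections 2 and 3 present the calculus and its types. Section 4 gives the counterexamples, the definitions and the theorem. Section 5 discusses related work. The appendices contain the full proofs, which use no lemma of [11].

## 2. Synchronous Multiparty Sessions

### 2.1. Syntax

Names $n$ are shared names $a$ or session names $s$. Roles $p,q$ are positive integers, and $s[p]$ is an *endpoint*.

$$
\begin{array}{rcl}
P&::=&\overline u[p](x).P\ \mid\ u[p](x).P\ \mid\ c[p]!\langle e\rangle;P\ \mid\ c[p]?(x);P\ \mid\ c[p]\oplus l;P\ \mid\ c[p]\&\{l_i:P_i\}_i\\
&&\mid\ \mathtt{if}\ e\ \mathtt{then}\ P\ \mathtt{else}\ P\ \mid\ (P\,|\,P)\ \mid\ \mathbf 0\ \mid\ (\nu n)P\ \mid\ \mu X.P\ \mid\ X\\
u&::=&x\mid a\qquad c\ ::=\ x\mid s[p]\qquad v\ ::=\ \mathtt{tt}\mid\mathtt{ff}\mid n\mid s[p]\\
e&::=&v\mid x\mid e=e\mid e\wedge e\mid\neg e\mid\mathtt{id}(c)\mid\mathtt{role}_p(c)
\end{array}
$$

The expression $\mathtt{id}(s[q])$ evaluates to $s$, and $\mathtt{role}_p(s[q])$ tests whether $p=q$. These two operators, together with session names as values, are our only additions to the syntax of [11].

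Processes are taken up to the usual structural congruence $\equiv$, which includes $\alpha$-conversion and unfolding. The process $\Omega=\mu X.X$ has no free names and no transitions.

### 2.2. Operational semantics

Prefixed processes $\pi$ perform *actions* $\alpha$:

$$
\begin{array}{ll}
\overline a[p](x).P\overset{\overline a[p](s)}{\longmapsto}P\{s[p]/x\}\qquad&
a[p](x).P\overset{a[p](s)}{\longmapsto}P\{s[p]/x\}\\
c[q]!\langle e\rangle;P\overset{c[q]!v}{\longmapsto}P\quad(e\downarrow v)&
c[q]?(x);P\overset{c[q]?v}{\longmapsto}P\{v/x\}\\
c[q]\oplus l;P\overset{c[q]\oplus l}{\longmapsto}P&
c[q]\&\{l_i:P_i\}_i\overset{c[q]\& l_j}{\longmapsto}P_j .
\end{array}
$$

An *interaction* is a set of one of the forms

$$\{s[p][q]!v,\ s[q][p]?v\},\qquad\{s[p][q]\oplus l,\ s[q][p]\&l\},\qquad\{a[1](s),\dots,a[r-1](s),\overline a[r](s)\}.$$

The first two are *communications*, and the third *initiates* $s$. For a subset $L$ of an interaction, put

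$$R\mid\prod_{\alpha\in L}\pi_\alpha\ \overset{L}{\longmapsto}\ R\mid\prod_{\alpha\in L}P_\alpha\qquad\text{if }\pi_\alpha\overset\alpha\longmapsto P_\alpha\text{ for all }\alpha\in L.\tag{1}$$

A session being initiated must not be free on the left.

A *visible label* $(\tilde n)L$ consists of a nonempty proper subset $L$ of an interaction and at most one bound name. An initiation binds its new session. An output may bind the name in the value sent, unless that name is its subject. Other labels bind nothing. The transitions are:

* $(\nu\tilde n\tilde m)P\xrightarrow{(\tilde n)L}(\nu\tilde m)P'$ if $P\overset L\longmapsto P'$ and no name of $\tilde m$ occurs in $L$;
* $(\nu\tilde m)P\xrightarrow{\tau}(\nu\tilde m)P'$ if $P\overset I\longmapsto P'$ for an interaction $I$ whose new session, if any, is in $\tilde m$;
* a $\tau$-step that evaluates an unguarded conditional.

This is the system of [11, Figure 7], closed under $\equiv$ and with labels written as sets. Reduction $\to$ is $\xrightarrow\tau$.

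## 3. Typing for Synchronous Multiparty Sessions

### 3.1. Global and local types

$$
\begin{array}{rcl}
G&::=&p\to q:\langle U\rangle.G\ \mid\ p\to q:\{l_i:G_i\}_i\ \mid\ \mu\mathsf t.G\ \mid\ \mathsf t\ \mid\ \mathtt{end}\qquad(p\ne q)\\
T&::=&[p]!\langle U\rangle;T\ \mid\ [p]?(U);T\ \mid\ [p]\oplus\{l_i:T_i\}_i\ \mid\ [p]\&\{l_i:T_i\}_i\ \mid\ \mu\mathsf t.T\ \mid\ \mathsf t\ \mid\ \mathtt{end}\\
U&::=&S\mid T\qquad\qquad S\ ::=\ \mathtt{bool}\mid\mathtt{id}\mid\langle G\rangle
\end{array}
$$

Types are guarded and equi-recursive, and carried types are closed. The projection $G\lceil p$ keeps the actions of $p$. At a choice not involving $p$, all branches must have the same projection. Global types are assumed projectable. We write $\mathtt{proj}(s:G)=\{s[p]:G\lceil p\}_p$, where a role that has finished is kept with type $\mathtt{end}$.

A *session environment* $\Delta$ maps channels to local types, and $\Delta\cdot\Delta'$ is disjoint union. A reduction $\Delta\to\Delta'$ advances two endpoints whose types begin with matching actions towards each other.

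We call $\Delta$ *coherent* if two conditions hold. Every role mentioned in the type of an endpoint of $s$ has its own endpoint of $s$ in $\Delta$. For any two entries $s[p]:T$ and $s[q]:T'$, the projection of $T$ on $q$ is dual to that of $T'$ on $p$. This is called full coherence in [11]. It is checked session by session, and we need only three standard properties [2, 8].

* **(C1)** $\mathtt{proj}(s:G)$ is coherent.
* **(C2)** Reduction preserves coherence.
* **(C3)** In a coherent environment, if $s[p]$ is ready to send to $q$ and $s[q]$ is ready to receive from $p$, their carried types or label sets agree.

The first is an induction on $G$. The second holds because a reduction removes dual heads from one pair of projections and leaves the others unchanged. The third is duality.

### 3.2. Typing system

In a judgement $\Gamma\vdash P\triangleright\Delta$, the environment $\Gamma$ declares all free names, session names having sort $\mathtt{id}$. Let $\lfloor v:U\rfloor$ be the entry $v:U$ if $U$ is a local type, and empty if $U$ is a sort. Under $\Gamma$, session environments perform actions as follows:

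$$
\begin{array}{rcll}
c:[q]!\langle U\rangle;T\cdot\lfloor v:U\rfloor&\overset{c[q]!v}\longmapsto&c:T&(\Gamma\vdash v:U\text{ if }U\text{ is a sort})\\
c:[q]?(U);T&\overset{c[q]?v}\longmapsto&c:T\cdot\lfloor v:U\rfloor\\
c:[q]\oplus\{l_i:T_i\}_i&\overset{c[q]\oplus l_j}\longmapsto&c:T_j\\
c:[q]\&\{l_i:T_i\}_i&\overset{c[q]\& l_j}\longmapsto&c:T_j\\
\emptyset&\overset{a[p](s)}\longmapsto&s[p]:G\lceil p&(\Gamma(a)=\langle G\rangle,\ p<\max\mathtt{roles}(G))\\
\emptyset&\overset{\overline a[p](s)}\longmapsto&s[p]:G\lceil p&(\Gamma(a)=\langle G\rangle,\ p=\max\mathtt{roles}(G)).
\end{array}\tag{2}
$$

As in (1), $\Delta\overset L\longmapsto\Delta'$ means that disjoint parts of $\Delta$ perform the actions of $L$ and the rest is unchanged.

The usual typing rules for prefixes can be read off (2). A prefixed process has type $\Delta\cdot(\text{left side})$ if its continuation has type $\Delta\cdot(\text{right side})$. In this reading the subject may be a variable, and the expression sent stands for the output value. The bound variable stands for the received value or the new endpoint, and is added to $\Gamma$ if it has a sort. A branching has one continuation for each label of its type.

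The remaining rules are these.

* Parallel composition takes disjoint unions, and the two branches of a conditional have the same type.
* $\mathbf 0$ has any type whose entries are all $\mathtt{end}$.
* $\mu X.P$ has type $\Delta$ if $P$ has type $\Delta$ assuming that $X$ does. In particular, $\Omega$ has every type.
* Restriction removes a name from $\Gamma$. For a session it also removes its endpoints, which must form a coherent environment.
* Expressions are typed as usual. The expressions $\mathtt{id}(c):\mathtt{id}$ and $\mathtt{role}_p(c):\mathtt{bool}$ may mention any channel in the current session environment, and do not consume it.

The standard weakening and substitution properties hold by induction on derivations. A process is typed if some structurally congruent process is. In such a representative, the prefixes that fire in a transition can be exposed by unfolding, widening scopes and reordering components. These operations preserve typing. We always choose decompositions in this way, so their components are typed.

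## 4. Globally Governed Behavioural Theory

### 4.1. Global environments

A *witness* $E$ maps session names to global types, and $\mathtt{proj}(E)$ is the union of their projections. A step $E\xrightarrow\lambda E'$ consumes a communication $\lambda$ which, in every branch, is preceded only by communications among other roles. The *governance judgement* $E,\Gamma\vdash P\triangleright\Delta$ means that $\Gamma\vdash P\triangleright\Delta$ and $\Delta\subseteq\mathtt{proj}(E')$ for some $E\to^*E'$.

In [11], a visible communication first moves $E$ to any reduct whose projection contains $\Delta$, by rule [Inv]. It then consumes the matching step of that reduct. The bisimulation continues under a join of the two resulting witnesses. The congruence keeps the original $E$ under both reduction and composition.

**Example 4.1 (The published statement is false).** Let $\Gamma(a)=\langle1\to2\rangle$ and

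$$E=s:\ 1\to3:\{\,l_1:1\to4.\,G_{12},\ \ l_2:1\to4.\,1\to3.\,G_{21}\,\},\qquad P_i=s[1][4]!\langle\mathtt{tt}\rangle;Q_i .$$

The processes $P_1,P_2$ have the same session environment. The only reduct of $E$ whose projection contains it is $s:1\to4.\,G_{12}$. Hence the only transition of $P_i$ leads to $Q_i$ under $G_{12}$. There both processes must output from role 1, after which they are equal. So $P_1$ and $P_2$ are bisimilar under $E$ by [11, Definition 5.13].

Suppose they are congruent under $E$ by [11, Definition 5.12], and compose both with $R_4=s[4][1]?(x)$. The reduction $P_1\mid R_4\to Q_1$ is answered by $Q_2$ or by $P_2\mid R_4$ itself. In the second case, reduce $P_2\mid R_4$ to $Q_2$; the process $Q_1$ can answer only by staying put. Either way, $Q_1$ and $Q_2$ are congruent under $E$.

Since $E\to^*s:G_{21}$, both processes $Q_i\mid R_3$ are governed by $E$. Only the first reaches a request on $a$, a contradiction.

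This example uses only finite types and parallel contexts. The next three show that letting the witness of the congruence advance would not be a sufficient repair.

**Example 4.2 (Rule [Inv]).** Under $s:3\to1.\,\mu\mathsf t.\,1\to3.\,2\to3.\,\mathsf t$, consider

$$
\begin{array}{l}
s[1][3]?(x);\big(\mu X.s[1][3]!\langle\mathtt{tt}\rangle;X\mid\mu X.s[2][3]!\langle\mathtt{tt}\rangle;X\big)\\
s[1][3]?(x);\mu X.s[1][3]!\langle\mathtt{tt}\rangle;s[2][3]!\langle\mathtt{tt}\rangle;X .
\end{array}
$$

Inside the loop the types of roles 1 and 2 never change, so [Inv] can skip $2\to3$. The first process can then output twice in a row from role 1, and the second cannot. No process playing role 3 accepts this trace.

**Example 4.3 (Binding contexts).** The context $(\nu s)(-\mid R_3)$ separates $Q_1$ from $Q_2$. The resulting processes have empty session environments, so every witness governs them. Governance must therefore be checked before a session is bound.

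**Example 4.4 (Roles).** Let $P_i=(\nu t)\,s[1][2]!\langle t[i]\rangle$ for $i=1,2$, where $t[1]$ and $t[2]$ have type $\mathtt{end}$. The labels of $P_1$ and $P_2$ differ. An endpoint of type $\mathtt{end}$ is never the subject of a prefix. If expressions can only test equality, exchanging $t[1]$ with $t[2]$ therefore preserves reductions and barbs in every typed context. Completeness for these labels thus requires some way of reading roles.

Our other two provisions, fresh names and session names as data, are used implicitly in the completeness argument of [11].

### 4.2. Observers and configurations

**Definition 4.5 (Observer).** An *observer* is a pair $O=(\Gamma,\Theta)$, where $\Theta$ assigns local types to endpoints of sessions declared in $\Gamma$. For closed $P$, write $O\vdash P$ if $\Gamma\vdash P\triangleright\Delta$ for some $\Delta$ such that $\Delta\cdot\Theta$ is coherent. We call $\Delta\cdot\Theta$ the *total environment*.

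A *typed relation* $\mathcal R$ is a set of triples $(O,P,Q)$ with $O\vdash P$ and $O\vdash Q$. Membership is written $O\vdash P\,\mathcal R\,Q$.

**Definition 4.6 (Observer transitions).**

* **[Tau]** $O\xrightarrow\tau O$.
* **[New]** $(\Gamma,\Theta)\xrightarrow\epsilon(\Gamma\cdot n:S,\ \Theta\cdot\Delta_n)$, where $n$ is fresh and $\Delta_n$ is a coherent environment of endpoints of $n$. It is empty if $n$ is shared.
* **[Act]** $(\Gamma,\Theta)\xrightarrow{(\tilde n)L}(\Gamma\cdot\tilde n,\ \Theta')$ if $L\uplus M$ is an interaction, $M\neq\emptyset$ and $\Theta\overset M\longmapsto\Theta'$.

In [Act] the bound name is fresh, and a shared name gets the sort at which it is received. We allow $L=\emptyset$, for an interaction within the observer, and then write the label as $\epsilon$. Processes idle on this label: $P\xrightarrow\epsilon P$.

A *move* of $P$ under $O$ is a pair of transitions $O\xrightarrow\ell O'$ and $P\xrightarrow\ell P'$.

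**Proposition 4.7 (Invariants).** If $O\vdash P$, then $O'\vdash P'$ after any move. The total environment changes only by reduction and by the addition of new sessions.

**Proposition 4.8 (Correspondence).** If $E\xrightarrow\lambda E'$, then $\mathtt{proj}(E)\to\mathtt{proj}(E')$ by the same communication. Every reduction of $\mathtt{proj}(E)$ arises in this way.

Both are proved in Appendix A. The second serves only to compare definitions. When $\mathtt{proj}(E)=\Delta\cdot\Theta$ and $\Delta$ offers an action towards $\Theta$, the premise $E\xrightarrow\lambda E'$ of the published communication rules says exactly that $\Theta$ offers the dual action. Our $\epsilon$-moves replace [Inv] by steps that the observer can actually perform.

**Definition 4.9 (Relations under a witness).** Let the sessions of $\Gamma$ be those of $E$. An *$E$-observer of $\Delta$* is a pair $(\Gamma,\Theta)$ with $\mathtt{proj}(E)\to^*\Delta\cdot\Theta$.

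Two governance judgements $E,\Gamma\vdash P_i\triangleright\Delta_i$ are *comparable* if both $\Delta_i\cdot\Theta$ are coherent for every $E$-observer $(\Gamma,\Theta)$ of $\Delta_1$ or of $\Delta_2$. For comparable judgements we write

$$E,\Gamma\vdash P_1\triangleright\Delta_1\ \mathcal R\ P_2\triangleright\Delta_2$$

if $O\vdash P_1\,\mathcal R\,P_2$ for all these observers $O$.

Comparability forces $\Delta_1$ and $\Delta_2$ to have the same domain. It holds whenever they have a common reduct, which is the convergence condition of [11], because internal reductions do not change projections on outside roles.

**Governed reduction-closed congruence.** Write $P\Downarrow_a$ if some reduct of $P$ has an unguarded request on the free name $a$. Define $P\Downarrow_{s[p][q]}$ likewise for outputs. Put $O\Downarrow_a$ if $O$ declares $a$, and $O\Downarrow_{s[p][q]}$ if after some $\epsilon$-moves $O$ holds $s[q]$ at a type $[p]?(U);T$. The governed barb $O\vdash P\Downarrow_m$ means that $P\Downarrow_m$ and $O\Downarrow_m$.

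**Definition 4.10.** A symmetric typed relation $\mathcal R$ is a *governed reduction-closed congruence* if the following hold.

1. If $O\vdash P\,\mathcal R\,Q$ and $O\vdash P\Downarrow_m$, then $O\vdash Q\Downarrow_m$.
2. If $O\vdash P\,\mathcal R\,Q$ and $P\to^*P'$, then $Q\to^*Q'$ with $O\vdash P'\,\mathcal R\,Q'$.
3. If $O\vdash P\,\mathcal R\,Q$ and $O\xrightarrow\epsilon O'$, then $O'\vdash P\,\mathcal R\,Q$.
4. Let $(\Gamma,\Theta)$ be an observer and $\tilde n=\mathtt{dom}(\Gamma_0)$. If $(\Gamma\cdot\Gamma_0,\Theta\cdot\Delta)\vdash P\,\mathcal R\,Q$ and $\Gamma\cdot\Gamma_0\vdash R\triangleright\Delta$, then
$$(\Gamma,\Theta)\vdash(\nu\tilde n)(P\mid R)\ \mathcal R\ (\nu\tilde n)(Q\mid R).$$
5. Let $E,\Gamma\vdash P_1\triangleright\Delta_1\,\mathcal R\,P_2\triangleright\Delta_2$, and let $C$ be a context that binds no name of $\Gamma$. If the judgements $E,\Gamma\vdash C[P_i]\triangleright\Delta_i'$, derived with the holes at type $\Delta_i$, are comparable, then they are related by $\mathcal R$.

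The union of all such relations is $\cong_g^s$.

In clause 5 the context may have any number of holes, under any operators. Binding a name of $\Gamma$ is covered by clause 4.

### 4.3. Globally governed bisimulation and its properties

Let $\overset{\hat\ell}\Longrightarrow$ be $\to^*\xrightarrow\ell\to^*$ for visible $\ell$, and $\to^*$ for $\ell\in\{\tau,\epsilon\}$.

**Definition 4.11.** A typed relation $\mathcal R$ is a *simulation* if, whenever $O\vdash P\,\mathcal R\,Q$, $O\xrightarrow\ell O'$ and $P\xrightarrow\ell P'$, there is $Q'$ with $Q\overset{\hat\ell}\Longrightarrow Q'$ and $O'\vdash P'\,\mathcal R\,Q'$. *Governed bisimilarity* $\approx_g^s$ is the largest symmetric simulation.

As usual, simulations compose, and $\approx_g^s$ is an equivalence at each observer that is invariant under injective renaming.

**Lemma 4.12.**

1. $\approx_g^s$ is a governed reduction-closed congruence.
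2. Every governed reduction-closed congruence is contained in $\approx_g^s$.

*Proof.* Part 1 treats the context as part of the observer; see Appendix B.1. Part 2 turns the observer into a process; see Appendix B.2. ∎

**Theorem 4.13 (Soundness and completeness).** $\approx_g^s\ =\ \cong_g^s$. In particular, the two relations agree under every witness $E$.

*Proof.* The two parts of Lemma 4.12 give the two inclusions. ∎

Part 1 does not need $\mathtt{id}$ or $\mathtt{role}$. Part 2 does not use clause 5, so omitting that clause defines the same congruence.

**Example 4.14.** Under $s:G_{12}$, the observer of $Q_1$ and $Q_2$ holds $s[3]:[1]?(\mathtt{bool});[2]?(\mathtt{bool})$. Apart from $\epsilon$-moves, which leave this entry unchanged, the only move is the output from role 1. It makes the two processes equal. They are therefore bisimilar, and hence congruent. The processes of Example 4.2 are also equivalent, since their observer enforces alternation. In Example 4.1 the observer keeps the type $G_{12}\lceil3$ after the reduction, so $R_3$ is no longer admitted.

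## 5. Related and Future Work

**Governed semantics.** The calculus, the idea of governance and the statement of the theorem are due to Kouzapas and Yoshida [11]. We know of no other proof of the theorem and no earlier correction. Proposition 4.8 is a known kind of result; see Deniélou and Yoshida [4] and Hou, Yoshida and Kuhn [9]. McDermott and Yoshida [12] study a different typed bisimilarity, for an asynchronous language without delegation.

**Behavioural semantics defined with environments.** Indexing relations by the observer's types, and closing them under weakening, composition and restriction, follows Hennessy and Rathke [6]. Publishing extruded names on fresh channels and detecting the end of a test by a vanishing barb are established devices [1, 5, 6, 10]. Here the store also carries the observer's linear endpoints, and is built into the candidate bisimulation.

Treating a synchronisation as a combination of simultaneous actions goes back to synchronous calculi [13]. The up-to argument for general contexts is the standard one associated with Sangiorgi and Milner [14]. Boreale and Sangiorgi [3] study how labelled characterisations change when names cannot be compared.

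**Future work.** We do not characterise the congruence of the calculus without $\mathtt{id}$ and $\mathtt{role}$. By Example 4.4, that would require coarser labels.

## Appendix A. Proofs for Transition Properties

**Lemma A.1.** Let $\Gamma\vdash P_j\triangleright\Delta_j$ for $j=1,2$, and let $W=\Delta_1\cdot\Delta_2\cdot\Theta$ be coherent. Let $L_1\uplus L_2\uplus M$ be an interaction with $P_j\overset{L_j}\longmapsto P_j'$ and $\Theta\overset M\longmapsto\Theta'$. Assume that a session being initiated is declared in $\Gamma$ and absent from $W$.

Then there are $\Delta_j'$ with $\Delta_j\overset{L_j}\longmapsto\Delta_j'$ and $\Gamma\vdash P_j'\triangleright\Delta_j'$. The environment $W'=\Delta_1'\cdot\Delta_2'\cdot\Theta'$ is coherent, and either $W\to W'$ or $W'=W\cdot\mathtt{proj}(s:G)$. Any value exchanged has the type at which it is received.

*Proof.* By its typing rule, each firing prefix owns the left side of the corresponding line of (2). The actions of $M$ own theirs by assumption.

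In a communication, (C3) makes the two ends agree on the label set or on the carried type $U$. If $U$ is a sort, the sender guarantees $\Gamma\vdash v:U$. Otherwise the sender gives up the entry $v:U$, which no other party holds. By substitution, each continuation is typed by the right side of its line. Moreover $W\to W'$, so (C2) applies.

In an initiation, all parties read the same $G$ from $\Gamma(a)$, and each role occurs once. Substitution again types the continuations. Here $W'=W\cdot\mathtt{proj}(s:G)$, so (C1) applies. ∎

**Proof for Proposition 4.7.** Conditionals and [New] are immediate. Any other move fires an interaction. Open the restrictions $\tilde n\tilde m$ around the firing prefixes, which adds coherent sessions to the total environment, and apply Lemma A.1 with $P_2=\mathbf 0$. By its last sentence, an extruded name has the sort that [Act] assigns to it. The names $\tilde m$ do not occur in $\Theta'$, so they can be restricted again. ∎

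**Proof for Proposition 4.8.** Consuming a head communication advances the projections of its two roles. It leaves the other projections unchanged, since they agree on all branches. This remains true beneath communications among other roles, which gives the first claim.

Conversely, suppose $G\lceil p$ and $G\lceil q$ begin with matching actions towards each other. As uninvolved roles project equally on all branches, every path in $G$ meets $p$ or $q$ before it meets $\mathtt{end}$ or a variable. We use induction on the greatest depth at which this happens. If the head of $G$ involves $p$ or $q$, it is the required communication. Otherwise every continuation has the same projections on $p$ and $q$ as $G$, and the induction hypothesis applies to each. ∎

## Appendix B. Proofs for Bisimulation Properties

We write $\approx$ for $\approx_g^s$.

### B.1. Proof for Lemma 4.12 (1)

We check the clauses of Definition 4.10. Clause 2 is immediate.

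**Silent moves (clause 3).** Let $O\vdash P\approx Q$ and $O\xrightarrow\epsilon O'$. Then $Q\to^*Q_0$ with $O'\vdash P\approx Q_0$. Through $Q_0$, the process $Q$ answers every move of $P$ under $O'$ with a bisimilar residual. By symmetry, $O'\vdash P\approx Q$.

**Barbs (clause 1).** By clauses 2 and 3, we may assume that $P$ has the unguarded request or output and that $O$ is ready for it. Then $P$ has a move performing that action. For a request, the observer supplies all the accepts. For an output, it can receive the value by (C3). The answer of $Q$ exhibits the same barb.

**Composition (clause 4).** Put $O=(\Gamma,\Theta)$ and $O_0=(\Gamma\cdot\Gamma_0,\Theta\cdot\Delta)$. Let $\mathcal S$ consist of all triples

$$\big(O,\ (\nu\tilde n)(P\mid R),\ (\nu\tilde n)(Q\mid R)\big)$$

that clause 4 produces from $O_0\vdash P\approx Q$. This relation is typed and symmetric. We show that it is a simulation.

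An $\epsilon$-move of $O$ is also one of $O_0$, so clause 3 applies. A reduction of $P$ alone is answered by $Q$, and a conditional in $R$ is copied.

Every other move fires an interaction $L_P\uplus L_R\uplus M$, shared among $P$, $R$ and $O$, with $L_R\uplus M\ne\emptyset$. Here $M$ is empty if the label is $\tau$. Restrictions of $R$ that must be opened can be moved into $\tilde n$, since for $O_0$ this is a sequence of [New] moves. We may therefore assume

$$P\xrightarrow{\ell_0}P',\qquad R\overset{L_R}\longmapsto R',\qquad\Theta\overset M\longmapsto\Theta',\qquad\ell_0=(\tilde m)L_P,$$

where $\tilde m$ is the new session or the name extruded by $P$, if any. If $L_P$ is empty, then $\ell_0=\epsilon$.

Lemma A.1, applied with the restrictions of $P$ opened, gives $\Delta\overset{L_R}\longmapsto\Delta'$, where $\Delta'$ types $R'$. Thus $O_0$ can perform $L_R\uplus M$, and [Act] gives

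$$O_0\xrightarrow{\ell_0}O_0'=(\Gamma\cdot\Gamma_0\cdot\tilde m,\ \Theta'\cdot\Delta').$$

Hence $Q\overset{\hat\ell_0}\Longrightarrow Q'$ with $O_0'\vdash P'\approx Q'$. Firing the same prefixes of $R$ together with this answer gives a weak transition of $(\nu\tilde n)(Q\mid R)$ with the original label. The two residuals are $P'\mid R'$ and $Q'\mid R'$, restricted by the names of $\tilde n\tilde m$ that this label does not bind. They are related by $\mathcal S$.

**Arbitrary contexts (clause 5).** By symmetry it suffices to consider the $E$-observers of $\Delta_1'$. Regard the hole as an inert closed constant of type $\Delta_1$. Call a pair $(O,C)$ *good* if $O$ extends the declarations of $\Gamma$, both $O\vdash C$ and $O\vdash C[P_2]$ hold, and the total environment of $C$ on the sessions of $E$ is a reduct of $\mathtt{proj}(E)$. The initial pairs are good. Moves of $C$ preserve goodness by Proposition 4.7, whose proof is unaffected by an inert constant.

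If $(O,(\nu\tilde n)(-\mid R))$ is good and $R$ has no hole, then

$$O\vdash(\nu\tilde n)(P_1\mid R)\approx(\nu\tilde n)(P_2\mid R).\tag{3}$$

Indeed, $O$ extended by $\tilde n$ and by the type of $R$ arises from an $E$-observer of $\Delta_1$ by [New] moves. So clauses 3 and 4 apply.

Let $\mathcal S$ consist of the identity and of the triples $(O,C[P_i],C[P_j])$ with $(O,C)$ good and $i,j\in\{1,2\}$. We claim that every move of $C[P_i]$ is answered by $C[P_j]$, with residuals in the composite $\mathcal S\!\approx$.

Only finitely many copies of $P_i$, say $N$, take part in the move. Expose them, so that $C\equiv(\nu\tilde n)(-\mid\cdots\mid-\mid D)$ and no hole of $D$ takes part. There are two cases.

* Suppose $N>0$ and $\Delta_1\ne\emptyset$. Every parallel component containing a hole owns the endpoints of $\Delta_1$. By linearity, $N=1$ and $D$ has no hole. The claim follows from (3).
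* Otherwise $N=0$ or $\Delta_1=\Delta_2=\emptyset$. Fill the $N$ exposed holes with $P_i$, obtaining a good context $C^*$. Then $C^*[P_i]\equiv C[P_i]$, and $C^*[P_j]\approx C[P_j]$ by at most $N$ uses of (3). The move is now a move of $C^*$ to some good $C'$, with residual $C'[P_i]$. The process $C^*[P_j]$ makes the same move to $C'[P_j]$, and $C[P_j]$ answers it up to $\approx$.

By the claim and transitivity, $\mathcal S\!\approx$ is a simulation. So is $\approx\!\mathcal S\!\approx$, which is symmetric and contains $\mathcal S$. Hence $\mathcal S\subseteq{\approx}$. ∎

### B.2. Proof for Lemma 4.12 (2)

Fix a governed reduction-closed congruence $\mathcal R$.

**The relation.** For an auxiliary binary session $k$, let $k!\langle\tilde e\rangle$ send the list $\tilde e$ from $k[1]$, one entry at a time, and then stop. Let $k?(\tilde x);R$ receive it at $k[2]$.

For $O=(\Gamma,\Theta)$, let $\tilde v_O$ list the names of $\Gamma$ and the endpoints of $\Theta$. Let $T_O$ be the local type that receives this list from role 1. With $\Omega^j$ denoting $j$ parallel copies of $\Omega$, put

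$$[P]_O^{k,j}=(\nu\,\mathtt{dom}(\Gamma))\big(P\mid k!\langle\tilde v_O\rangle\big)\mid\Omega^j .$$

For $O\vdash P$ and $O\vdash Q$, define $O\vdash P\,\mathcal S\,Q$ to mean that

$$(\Gamma^*,\ k[2]:T_O)\vdash[P]_O^{k,j}\ \mathcal R\ [Q]_O^{k,j}\qquad\text{for some }\Gamma^*,k,j.\tag{4}$$

All names of $O$ are bound in (4). By $\alpha$-conversion we keep them, and the fresh names of moves, apart from the auxiliary names.

We have $\mathcal R\subseteq\mathcal S$: create $k$ by clause 3, then add the store $k!\langle\tilde v_O\rangle$ by clause 4. Since $\mathcal S$ is symmetric, it remains to show that it is a simulation.

Assume (4), and consider a move $O\xrightarrow\ell O'=(\Gamma',\Theta')$, $P\xrightarrow\ell P'$. If $\ell=\tau$, clause 2 gives the answer, because the store has no partner and only $Q$ can reduce. So let $\ell\ne\tau$.

**The tester.** If the observer moves by [Act], let $M$ be its set of actions and let $\tilde m$ be empty. If it moves by [New], let $M=\emptyset$ and let $\tilde m$ be the new name.

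For each $\alpha\in M$, a thread $A_\alpha$ attempts $\alpha$ and reports what it then holds on a fresh session $h_\alpha$:

$$
\begin{array}{l|l}
\alpha&A_\alpha\\\hline
c[q]!v&c[q]!\langle v\rangle;h_\alpha!\langle c\rangle\\
c[q]?v&c[q]?(z);h_\alpha!\langle z^+,c\rangle\\
c[q]\oplus l&c[q]\oplus l;h_\alpha!\langle c\rangle\\
c[q]\&l&c[q]\&\{l:h_\alpha!\langle c\rangle,\ l':\Omega\text{ for the other labels }l'\}\\
a[p](s)&a[p](z).h_\alpha!\langle z^+\rangle\qquad\text{(likewise for a request).}
\end{array}
$$

Here $z^+$ is $z$ if $z$ has a sort, and is the pair $\mathtt{id}(z),z$ if $z$ is an endpoint.

Let $\tilde w$ list the values reported when the threads perform exactly $M$. It contains at most one name outside $\Gamma$. Let $\tilde h?(\tilde y)$ receive all the reports in turn. Let $\phi(\tilde y)$ be the conjunction of the following tests:

* $y_i=w_i$, if $w_i$ is a boolean or a name of $\Gamma$;
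* $y_i$ differs from all names of $\Gamma$ of its sort and equals each $y_{i'}$ with $w_{i'}=w_i$, if $w_i$ is the fresh name;
* $\mathtt{role}_p(y_i)$, if $w_i$ is an endpoint of role $p$.

Let $\tilde u$ be $\tilde v_{O'}$ with each entry that occurs in $\tilde w$ replaced by a corresponding variable of $\tilde y$. Take a fresh session $k'$ and a fresh shared name $f:\langle1\to2\rangle$, and put

$$
\begin{aligned}
B&=(\nu\tilde m)\Big(\prod_{\alpha\in M}A_\alpha\ \Big|\ \tilde h?(\tilde y);\ \mathtt{if}\ \phi\ \mathtt{then}\ f[1](z).\big(\Omega\mid k'!\langle\tilde u\rangle\big)\ \mathtt{else}\ \Omega\Big),\\
\mathit{Test}&=\overline f[2](z).\Omega\ \mid\ k?(\tilde x);B\{\tilde x/\tilde v_O\}.
\end{aligned}
$$

The last substitution replaces each endpoint of $\Theta$ as a whole, and each other occurrence of a name of $\Gamma$, by its variable.

The tester is well typed. Each $A_\alpha$ owns the left side of its line in (2) and reports the right side. The collecting thread owns the rest of $\Theta$. After the reports it therefore owns $\Theta'$, which it stores. Copies of $\Omega$ absorb all unused endpoints.

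Create $f$, $\tilde h$ and $k'$ by clause 3, and add the tester by clause 4. We obtain

$$[P]_O^{k,j}\mid\mathit{Test}\ \ \mathcal R\ \ [Q]_O^{k,j}\mid\mathit{Test}$$

under an observer whose only endpoint is $k'[2]:T_{O'}$.

**The answer.** On the left, read the store, perform the move, collect the reports and synchronise on $f$. The result is $[P']_{O'}^{k',j+2}$. By clause 2,

$$[Q]_O^{k,j}\mid\mathit{Test}\to^*Z\qquad\text{with}\qquad[P']_{O'}^{k',j+2}\ \mathcal R\ Z .$$

The name $f$ does not occur in $[P']_{O'}^{k',j+2}$, so by clause 1 the request on $f$ has been consumed in $Z$. Only the collecting thread can accept it. Hence the store was read, every $A_\alpha$ fired and reported, and $\phi$ held.

When $M\ne\emptyset$, it follows that the threads fired in one interaction, equal to the original one up to the choice of the fresh name.

* *Communication.* The subjects, and any value or label sent by a thread, are fixed by the threads. A wrong received label would have produced no report. A received value is determined by $\phi$ up to the fresh name, an endpoint being determined by its session name and role. A single thread can have its partner only in $Q$. Two threads communicate with each other, since by Proposition 4.7 no reduct of $Q$ owns either endpoint.
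* *Initiation.* By $\phi$, all threads obtained the same session name, so they fired in the same step. The type $\Gamma(a)$ fixes the set of roles, and $Q$ supplied the remaining ones.

Thus $Q$ contributed exactly the actions of $\ell$. A name that it sent is bound precisely when it lies outside $\Gamma$, so after $\alpha$-conversion the bound names agree too.

The process $Q$ never learns an auxiliary name. Every other step of the run is therefore a reduction of a derivative of $Q$, or one of the tester's steps listed above. This also covers $M=\emptyset$. Consequently

$$Q\overset{\hat\ell}\Longrightarrow Q'\qquad\text{and}\qquad Z\equiv[Q']_{O'}^{k',j+2}.$$

Proposition 4.7 gives $O'\vdash P'$ and $O'\vdash Q'$. We have obtained (4) for $O'$, $P'$ and $Q'$, so $O'\vdash P'\,\mathcal S\,Q'$. Hence $\mathcal R\subseteq\mathcal S\subseteq{\approx}$. ∎
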